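\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\SP}{\operatorname{SP}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Finite Andr\'e-Quillen Homology]
{A Short Proof of Turner's Theorem on Finite Andr\'e-Quillen Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Turner proved that a simplicial commutative algebra with finite Noetherian
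homotopy, over a Cohen-Macaulay ring of characteristic 2, has bounded
Andr\'e-Quillen homology exactly when it is a locally homotopy
2-intersection. We give a short proof, valid over any Noetherian ring and in
any non-zero characteristic. One product formula turns a top class of degree
at least 3 into non-zero classes of arbitrarily high degree in a Koszul
complex on the algebra itself. This is impossible when the homotopy is
bounded.
\end{abstract}

\maketitle

\section*{Overview}

All rings and algebras are commutative with unit. We regard the
Andr\'e-Quillen homology $D_*(A|R;-)$ as a functor of $\pi_0A$-modules. The
following problem goes back to Quillen \cite{Qui2}, and in this form to
Avramov \cite{Avr}.

\bigskip

\noindent {\bf Quillen's Conjecture:} {\it If a homomorphism $R\to A$ of
Noetherian rings has $D_s(A|R;-)=0$ for all large $s$, then it has
$D_s(A|R;-)=0$ for all $s\geq 3$.}

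\bigskip

Avramov settled the case of finite flat dimension \cite{Avr}, and Avramov and
Iyengar the case of algebra retracts \cite{AI}. Turner \cite{Tur3,Tur4}
extended the question to simplicial algebras $A$ with {\it finite Noetherian
homotopy}, meaning that $\pi_0A$ is Noetherian and $\pi_*A$ is finitely
generated over it. To each prime $\wp$ of $\pi_0A$ he attaches a connected
simplicial $k(\wp)$-algebra $A(\wp)$, by a construction recalled in \S 3. He
calls $A$ a {\it locally homotopy 2-intersection} if each $A(\wp)$ can be
chosen weakly equivalent to the free algebra $S_{k(\wp)}(W)$ on a simplicial
vector space $W$ with homotopy in degrees 1 and 2 only. The main theorem of
\cite{Tur4} is the equivalence of (1) and (3) below, for $R$ Cohen-Macaulay of
characteristic 2.

\bigskip

\noindent {\bf Main Theorem:} {\it Let $R$ be a Noetherian ring, and let $A$
be a simplicial $R$-algebra with finite Noetherian homotopy and
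$\chr(\pi_0A)\neq 0$. The following are equivalent:
\begin{enumerate}
\item $D_s(A|R;-)=0$ for $s\gg 0$;
\item $D_s(A|R;-)=0$ for $s\geq 3$;
\item $A$ is a locally homotopy 2-intersection.
\end{enumerate}}

\bigskip

The difficulty lies in the next statement, which needs no Noetherian
hypothesis.

\bigskip

\noindent {\bf Local Vanishing Theorem:} {\it Let $R$ be a ring, and let $A$
be a simplicial $R$-algebra with $\pi_sA=0$ for $s\gg0$. Let
$\wp\in\spec(\pi_0A)$ have residue field $\ell$ of characteristic $p>0$. If
$D_s(A|R;\ell)=0$ for $s\gg0$, then $D_s(A|R;\ell)=0$ for $s\geq3$.}

\bigskip

The closest earlier work is that of Sch\"urg \cite{Sch}. He proves Quillen's
Conjecture when $\chr(A)\neq0$. In non-zero characteristic he also treats maps
of simplicial rings with finite Noetherian homotopy that are onto on $\pi_0$.
He reports a related extension of Turner's argument to all primes by Liu,
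which we have not seen.

The proofs of Turner and Sch\"urg both pass to an auxiliary algebra over
$\ell$, whose homotopy is in general unbounded, and both have two halves. The
first half shows that a top class of degree $\geq3$ makes certain homotopy
operations on this algebra non-nilpotent. For this Turner uses the relations
among Dwyer's operations and Quillen's spectral sequence. Sch\"urg uses derived
adic filtrations and the basis of operations of Fu and Nuiten. The second half
shows that the operations are nilpotent after all. For this Turner reduces to
an Artinian base. Sch\"urg constructs a ``difference algebra'' and a second
filtration on its homotopy.

Our proof has no second half. We build a cycle in a Koszul complex on $A$
itself, where the homology is bounded by hypothesis. This is made possible by
the connectivity estimate of Proposition \ref{slope}. The first half also
shrinks. The iterated operations are replaced by the single product formula
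(\ref{power}), and their non-triviality by one Steenrod operation on
${\mathbb C}P^\infty$. No theory of homotopy operations, completion or Cohen
factorization enters the proof of the Local Vanishing Theorem.

Section 1 proves the estimate, and Section 2 the Local Vanishing Theorem.
Section 3 translates the latter into the Main Theorem.

\bigskip

\noindent {\bf Attributions.} Mapping to a free algebra on a top class, and
following a class of weight $q=p^e$ and degree $2q+n-2$, are Turner's ideas
\cite[\S 2]{Tur4}. Sch\"urg lifts that class modulo filtration $2q$ and removes
the obstruction by a connectivity bound of slope two, for 1-connected algebras
over a field \cite[2.5, 3.4, 3.5]{Sch}. Our cycle follows the same pattern, and
Lemma \ref{detect} is a variant of \cite[3.2]{Sch}. Lemma \ref{steenrod} is a
small part of Cartan's computation \cite{Car}. The base case of Proposition
\ref{slope} is Serre's \cite[Ch.~IV]{Ser}, and Corollary \ref{quillen} is
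Quillen's \cite{Qui2}. The equivalence of (2) and (3) is
\cite[Theorem C]{Tur3}. We include proofs of all these steps.

\section{Connectivity of adic filtrations}

The aim of this section is to show that, with Koszul coefficients, the
$j^{th}$ power of an augmentation ideal has no homology below a degree close
to $2j$. We assume the model structure on simplicial algebras \cite{Qui1}, and
base change and transitivity for Andr\'e-Quillen homology \cite{And,Qui2}.

\subsection{Brief review of symmetric powers}

Write $C(M)$ for the normalized chain complex of a simplicial module $M$. Put
$S^d=\Delta^d/\partial\Delta^d$. For a pointed simplicial set $Y$, let
$k\la Y\ra$ be the free $k$-module on $Y$ with the base point set equal to
zero. Tensor products and symmetric powers of simplicial modules are formed
levelwise. A weak equivalence of levelwise free simplicial modules is a
homotopy equivalence, so $\Sym^j$ preserves it.

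For a levelwise free simplicial abelian group $M$ there are the d\'ecalage
isomorphisms \cite[I.4.3.2.1]{Ill}
$$
\pi_s\Sym^j(\Sigma M)\cong\pi_{s-j}\Lambda^j(M),\qquad
\pi_s\Sym^j(\Sigma^2M)\cong\pi_{s-2j}\Gamma^j(M).
$$
Put $T_{j,d}=\Sym^j\Z\la S^d\ra$. Since $\Lambda^j\Z=0$ for $j\geq2$, we get
\begin{equation}\label{dec}
\pi_sT_{j,d}=0\quad\text{for } s<\max(j,\,2j-1)\qquad(d\geq1,\ j\geq0).
\end{equation}
Since $\Gamma^j\Z\cong\Z$, the homotopy of $T_{j,2}$ is one copy of $\Z$, in
degree $2j$.

\subsection{Cell algebras}

To {\it attach a $d$-cell} to a simplicial ring $P$ is to form a pushout
$P'=P\otimes_{\Z[\partial\Delta^d]}\Z[\Delta^d]$, where $\Z[X]$ is the
polynomial ring on the simplices of $X$. Levelwise, $P'$ is a polynomial ring
over $P$. Its variables are the simplices of $\Delta^d$ that are not in
$\partial\Delta^d$.

A {\it cell algebra} over a ring $Q$ is a simplicial ring $P$ obtained from $Q$
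by attaching a well-ordered set of cells of positive dimension. Thus $P_0=Q$,
and $P$ is a cofibrant $Q$-algebra. Every simplicial $R$-algebra is weakly
equivalent to a cell algebra over a polynomial ring over $R$. If
$R\cong\pi_0$, that polynomial ring may be taken to be $R$.

We call $P$ {\it augmented} if it is given a map $\epsilon:P\to\ell$ to a field
that kills all simplices of all cells. Any map $\epsilon:P\to\ell$ is constant
on each cell. So if $\epsilon(Q)=\ell$, we can make $P$ augmented by
translating each cell by an element of $Q$. We write $I=\ker\epsilon$, and
$I^j=P$ for $j\leq0$.

\begin{lemma}\label{cell}
Let $P'$ be an augmented cell algebra obtained from $P$ by attaching one
$d$-cell. Filter $(I')^j$ by degree in the new variables. This is an
exhaustive increasing filtration by simplicial $Q$-modules, and its $b^{th}$
quotient, for $b\geq0$, is $I^{j-b}\otimes_\Z T_{b,d}$.
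\end{lemma}

\noindent {\it Proof:} Levelwise, $(I')^j=\bigoplus_\mu I^{j-\deg\mu}\,\mu$,
where $\mu$ runs over the monomials in the new variables. A simplicial operator
sends a new variable either to a new variable or into $P$. The second case
occurs when it sends the simplex into $\partial\Delta^d$. It lowers the degree,
and so gives zero in the quotient. \hfill $\Box$

\begin{corollary}\label{quillen}
For an augmented cell algebra over $\ell$, we have $\pi_sI^j=0$ for $s<j$.
\end{corollary}

\noindent {\it Proof:} This is clear when there are no cells. It survives the
attachment of a cell by Lemma \ref{cell}, (\ref{dec}) and the K\"unneth
theorem. It passes to increasing unions. \hfill $\Box$

\subsection{Koszul coefficients}

Let $P$ be an augmented cell algebra over a Noetherian ring $Q$. Choose
generators $a_1,\dots,a_r$ of $\fa=I_0\subseteq Q$, and let $K$ be their Koszul
complex over $Q$. Since the $a_t$ lie in $I$, there are subcomplexes
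$$
F^j(P)=\bigoplus_{i=0}^r C(I^{j-i})\otimes_QK_i\ \subseteq\ C(P)\otimes_QK
\qquad(j\in\Z).
$$

\begin{proposition}\label{slope}
If $P$ has finitely many cells, there is a constant $c$ such that
$H_sF^j(P)=0$ whenever $s<2j-c$.
\end{proposition}

\noindent {\it Proof:} Suppose first that $P=Q$. For $j\geq r$, the complex
$F^j(Q)$ is the part of degree $j$ in $t$ of the Koszul complex on
$a_1t,\dots,a_rt$ over the Noetherian graded ring $Q[\fa t]$. The homology of
that Koszul complex is finitely generated over
$Q[\fa t]/(a_1t,\dots,a_rt)=Q$, so it occupies finitely many degrees in $t$.
Hence $F^j(Q)$ is acyclic for all $j$ beyond some $j_0$, and $c=2j_0$ will do.

Now suppose that $c$ works for $P$, and attach a $d$-cell to get $P'$.
Multiplication by the $a_t$ respects the filtrations of Lemma \ref{cell}, so
they induce a filtration of $F^j(P')$. By the Eilenberg-Zilber theorem, its
$b^{th}$ quotient is quasi-isomorphic to $F^{j-b}(P)\otimes_\Z C(T_{b,d})$. The
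second factor is a complex of free abelian groups. By (\ref{dec}) and the
K\"unneth theorem, the product has no homology below degree
$$
\bigl(2(j-b)-c\bigr)+(2b-1)=2j-(c+1).
$$
So $c+1$ works for $P'$. \hfill $\Box$

\section{Proof of the Local Vanishing Theorem}

We first find a non-zero class in a free algebra, and then a map to a
truncation of that algebra. After that we construct a cycle that maps to the
class. Throughout this section $\ell$ is a field of characteristic $p>0$, and
$n\geq3$.

\subsection{Non-triviality of a suspended power}

For $j\geq1$ define
$$
\sigma_j:\ell\la S^{n-2}\ra\otimes\Sym^j\ell\la S^2\ra\longrightarrow
\Sym^j\ell\la S^{n-2}\wedge S^2\ra
$$
by $\sigma_j(t\otimes y_1\cdots y_j)=(t\wedge y_1)\cdots(t\wedge y_j)$.

\begin{lemma}\label{steenrod}
If $q$ is a power of $p$, then $\sigma_q$ is injective on $\pi_{2q+n-2}$.
\end{lemma}

\noindent {\it Proof:} Let $\SP(Y)$ be the free commutative monoid on a pointed
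set $Y$, with the base point as its unit. The rule $y\mapsto y-1$ identifies
$S_\ell(\ell\la Y\ra)$ with the monoid algebra of $\SP(Y)$. Passing to
augmentation ideals gives a natural isomorphism
$\bigoplus_{j\geq1}\Sym^j\ell\la Y\ra\cong\ell\la\SP(Y)\ra$. For fixed $t$,
each $\sigma_j$ is induced by the pointed map $y\mapsto t\wedge y$. By
naturality, $\bigoplus_j\sigma_j$ is therefore the linearization of the
canonical map
$$
\sigma:S^{n-2}\wedge\SP(S^2)\longrightarrow\SP(S^{n-2}\wedge S^2).
$$
It is enough to show that $\sigma^*$ is onto in mod $p$ cohomology in degree
$2q+n-2$.

By the Dold-Thom theorem \cite{DT}, the infinite symmetric product of a
$d$-sphere is a $K(\Z,d)$, and the inclusion of the sphere generates $\pi_d$.
In particular $\SP(S^2)\simeq{\mathbb C}P^\infty$. The restriction of $\sigma$
to $S^{n-2}\wedge S^2$ is such an inclusion, so the fundamental classes satisfy
$\sigma^*\iota_n=\Sigma^{n-2}\iota_2$. Steenrod powers commute with suspension,
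and $P^iu=u^p$ when $\deg u=2i$ (for $p=2$, read $P^i=Sq^{2i}$). Hence
$$
\sigma^*\bigl(P^{q/p}\cdots P^pP^1\iota_n\bigr)=\Sigma^{n-2}(\iota_2^q),
$$
and this class generates $H^{2q+n-2}(S^{n-2}\wedge{\mathbb C}P^\infty;\F_p)$.
\hfill $\Box$

\subsection{The detecting map}

Let $V=K(\ell,n)$ be the Eilenberg-MacLane module, with $V_s=0$ for $s<n$. Let
$E_q=\bigoplus_{j\leq q}\Sym^jV$ be the quotient of $S_\ell(V)$ by the terms of
weight $>q$.

\begin{lemma}\label{detect}
Let $B$ be an augmented cell algebra over $\ell$, put $L=I/I^2$, and suppose
that $\pi_sL=0$ for $s>n$. For every linear map $\lambda:L\to V$ and every
$q\geq1$, there is a map $f_q:B\to E_q$ of augmented simplicial $\ell$-algebras
that induces $\lambda$ on indecomposables.
\end{lemma}

\noindent {\it Proof:} The map $\lambda$ itself defines $f_1$. Suppose that
$f_{q-1}$ is given. Embed $N=\Sym^qV$ in its cone $N'$, which is contractible.
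Then $\pi_s(N'/N)=\pi_{s-1}N=0$ for $s\leq n$. Enlarge $E_q$ to an algebra
$E'=E_{q-1}\oplus N'$ in which the augmentation ideal annihilates $N'$. The
projection $E'\to E_{q-1}$ is an acyclic fibration, so $f_{q-1}$ lifts to
$f':B\to E'$.

Since $f'(\ell\oplus I^2)\subseteq E_q$, the map $f'$ induces a linear map
$L\to E'/E_q=N'/N$. It is zero on homotopy for degree reasons. As $\ell$ is a
field, it is null-homotopic, and so lifts to $\delta:L\to N'$. Regard $\delta$
as a map on $B$ that kills $\ell\oplus I^2$. Then $f_q=f'-\delta$ takes values
in $E_q$. It is multiplicative because the augmentation ideal annihilates $N'$.
\hfill $\Box$

\subsection{Construction of the cycle}

\noindent {\it Proof of the Local Vanishing Theorem:} Suppose that the top
non-zero group $D_n(A|R;\ell)$ has $n\geq3$.

\medskip

\noindent {\it Step 1: a model.} We may take $A$ to be a cell algebra over a
polynomial $R$-algebra $A_0$. Localize at the preimage of $\wp$ in $A_0$. This
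keeps $\pi_*A$ bounded and does not change $D_*(A|R;\ell)$. Now $(A_0,\fm)$ is
local with residue field $\ell$, so we may assume that $A$ is augmented over
$\ell$. Let $J$ be its augmentation ideal.

The cell algebra $B=A/\fm A$ over $\ell$ has indecomposables
$L=J/(J^2+\fm A)$. The kernel of $J/J^2\to L$ is the constant module
$\fm/\fm^2$. Also $D_s(A_0|R;\ell)=0$ for $s\geq1$. Thus
$$
\pi_s(J/J^2)\cong\pi_sL=D_s(A|A_0;\ell)\cong D_s(A|R;\ell)\qquad(s\geq2).
$$
Choose a pointed map $\bar g:S^{n-2}\wedge S^2\to J/J^2$ representing a
non-zero class. Choose a linear map $\lambda:L\to V$ that is non-zero on this
class. Their composite extends linearly to a weak equivalence
$h:\ell\la S^{n-2}\wedge S^2\ra\to V$.

\medskip

\noindent {\it Step 2: a finite subalgebra.} Because $n\geq3$, we can base
$\Delta^{n-2}$ at a vertex of its boundary. Then $\Delta^{n-2}\wedge S^2$ is
contractible and $J\to J/J^2$ is a Kan fibration. So $\bar g$ lifts to a
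pointed map
$$
g:\Delta^{n-2}\wedge S^2\to J\qquad\text{with}\qquad
g(\partial\Delta^{n-2}\wedge S^2)\subseteq J^2.
$$
The source of $g$ is a finite simplicial set. Each element of $A$, and each
attaching map, involves only finitely many cells and finitely many coefficients
from $A_0$. Hence there are a finitely generated subring $Q\subseteq A_0$ and a
cell algebra $P\subseteq A$ over $Q$, with finitely many cells, such that
$I=J\cap P$ satisfies
$$
g(\Delta^{n-2}\wedge S^2)\subseteq I,\qquad
g(\partial\Delta^{n-2}\wedge S^2)\subseteq I^2.
$$

The ring $Q$ is Noetherian, so we have $K$, $F^j(P)$ and $c$ as in Proposition
\ref{slope}. Since $\pi_*A$ is bounded and $K$ is a bounded complex of free
modules, $C(A)\otimes_QK$ has bounded homology. Choose a power $q$ of $p$ so
large that $m=2q+n-2$ satisfies
\begin{equation}\label{choice}
m-1<4q-c\qquad\text{and}\qquad H_m(C(A)\otimes_QK)=0.
\end{equation}

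\medskip

\noindent {\it Step 3: the cycle.} Define a map of simplicial abelian groups
$G:\Z\la\Delta^{n-2}\ra\otimes T_{q,2}\to P$ by
\begin{equation}\label{power}
G(t\otimes y_1\cdots y_q)=g(t\wedge y_1)\cdots g(t\wedge y_q).
\end{equation}
If $t$ lies in $\partial\Delta^{n-2}$, then all $q$ factors lie in $I^2$. So
$G$ carries $\Z\la\partial\Delta^{n-2}\ra\otimes T_{q,2}$ into $I^{2q}$.

By \S 1.1, the homotopy of $\Z\la S^{n-2}\ra\otimes T_{q,2}$ is one copy of
$\Z$, in degree $m$. Let $\bar w$ be a cycle that generates it. Lift $\bar w$
to a chain $w$ of $\Z\la\Delta^{n-2}\ra\otimes T_{q,2}$, and put $z=G(w)$. Then
$\partial z$ is a cycle of degree $m-1$ in
$$
C(I^{2q})=C(I^{2q})\otimes_QK_0\subseteq F^{2q}(P).
$$
By Proposition \ref{slope} and (\ref{choice}), $\partial z=\partial u$ for some
$u\in F^{2q}(P)$. Thus $z-u$ is an $m$-cycle of $C(A)\otimes_QK$. By
(\ref{choice}) it is a boundary.

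\medskip

\noindent {\it Step 4: the contradiction.} Let $f$ be the composite
$A\to B\to E_q$ given by Lemma \ref{detect}. It kills $\fa\subseteq\fm$. So it
extends to a chain map $C(A)\otimes_QK\to C(E_q)$ that is zero on the summands
with $i>0$. This chain map kills $u$, because $f(J^{q+1})=0$. Therefore $f(z)$
is a boundary in $C(E_q)$.

On the other hand, $f(g(t\wedge y))$ equals $h(t\wedge y)$ plus terms of higher
weight. The higher terms contribute nothing to a $q$-fold product in $E_q$.
Hence (\ref{power}) gives
$$
f(z)=\Sym^q(h)\,\sigma_q(\bar w\otimes1)\ \in\ C(\Sym^qV).
$$
The class of $\bar w\otimes1$ over $\ell$ is non-zero, and $\Sym^q(h)$ is a
weak equivalence. By Lemma \ref{steenrod}, $f(z)$ is not a boundary in the
direct summand $C(\Sym^qV)$ of $C(E_q)$. This is a contradiction.
\hfill $\Box$

\bigskip

\noindent {\bf Remark:} The hypothesis $n\geq3$ is used to construct $g$, and
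it is needed: the map $\ell[x]/(x^2)\to\ell$ has top degree 2. The
characteristic is used only in Lemma \ref{steenrod}, and it is needed too: the
free algebra on $K({\mathbb Q},3)$ has bounded homotopy.

\section{Proof of the Main Theorem}

It remains to pass from residue fields to arbitrary coefficients and to the
algebras $A(\wp)$. Let $R$ and $A$ be as in the Main Theorem. Put
$\Lambda=\pi_0A$, and for $\wp\in\spec\Lambda$ put $\ell=k(\wp)$.

A {\it homotopy factorization} at $\wp$ consists of a complete Noetherian local
$R$-algebra $R'$ and a map of simplicial $R$-algebras $R'\to A'$ in the
homotopy category, where $A'$ is the completion of $A$ at $\wp$. It has the
following properties:
\begin{enumerate}
\item[(a)] $R\to R'$ is flat, with regular closed fibre;
\item[(b)] $A\to A'$ induces an isomorphism on $D_*(-|R;\ell)$;
\item[(c)] $R'\to\pi_0A'$ is a surjection of local rings;
\item[(d)] if $\pi_*A$ has finite flat dimension over $R$, then so does
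$\pi_*A'$ over $R'$.
\end{enumerate}
Such factorizations exist by \cite[(2.8)]{Tur3}; see also the Note below. By
definition, $A(\wp)=A'\otimes^{\bf L}_{R'}\ell$.

Field extensions, and surjections from a regular local ring to its residue
field, have no Andr\'e-Quillen homology above degree 1. So (a), base change and
transitivity give $D_s(R'|R;\ell)=0$ for $s\geq2$. Then (b), transitivity and
base change give, for every factorization,
\begin{equation}\label{comp}
D_s(A|R;\ell)\cong D_s(A'|R';\ell)\cong D_s(A(\wp)|\ell;\ell)\qquad(s\geq3).
\end{equation}

The following lemma is \cite[(2.2)]{Tur2}.

\begin{lemma}\label{free}
Let $B$ be a simplicial $\ell$-algebra with $\pi_0B=\ell$. Then
$D_s(B|\ell;\ell)=0$ for $s\geq3$ if and only if $B\simeq S_\ell(W)$ for some
$W$ with homotopy in degrees 1 and 2 only.
\end{lemma}

\noindent {\it Proof:} One direction holds because
$D_*(S_\ell(W)|\ell;\ell)=\pi_*W$. For the other, take $B$ to be an augmented
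cell algebra over $\ell$. Then $L=I/I^2$ has homotopy in degrees 1 and 2 only.
By Corollary \ref{quillen} we have $\pi_0I^2=\pi_1I^2=0$, so
$\pi_*I\to\pi_*L$ is onto. Hence there is a map from
$W=K(\pi_1L,1)\oplus K(\pi_2L,2)$ to $I$ such that $W\to L$ is a weak
equivalence.

On the $j^{th}$ adic quotients, the induced map $S_\ell(W)\to B$ is the weak
equivalence $\Sym^jW\to\Sym^jL$. So it is a weak equivalence modulo the
$j^{th}$ powers of the augmentation ideals, for every $j$. Both sides are cell
algebras over $\ell$, and Corollary \ref{quillen} now shows that the map is an
isomorphism on $\pi_s$ for $s<j$. \hfill $\Box$

\bigskip

\noindent {\it Proof of the Main Theorem:} Consider the condition
$$
(*)\qquad D_s(A|R;k(\wp))=0\quad\text{for all } s\geq3\text{ and all }
\wp\in\spec\Lambda.
$$
It is equivalent to (3), by (\ref{comp}) and Lemma \ref{free}. It follows from
(1) by the Local Vanishing Theorem, since $\pi_*A$ is bounded and every
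$k(\wp)$ has positive characteristic. Clearly (2) implies (1).

Finally $(*)$ implies (2), by the following argument of Andr\'e
\cite[Suppl\'ement]{And}. Write $D_s(M)$ for $D_s(A|R;M)$. These functors have
long exact sequences and commute with filtered colimits. Every finitely
generated $\Lambda$-module has a finite filtration with quotients of the form
$\Lambda/\fq$, with $\fq$ prime. So if (2) fails, there is a prime $\wp$ that is
maximal subject to $D_{\geq3}(\Lambda/\wp)\neq0$. The finitely generated
submodules of $N=k(\wp)/(\Lambda/\wp)$ involve only primes
$\fq\supsetneq\wp$, so $D_{\geq3}(N)=0$. The exact sequences
$$
D_{s+1}(N)\to D_s(\Lambda/\wp)\to D_s(k(\wp))
$$
and $(*)$ now give $D_{\geq3}(\Lambda/\wp)=0$, a contradiction.
\hfill $\Box$

\bigskip

\noindent {\bf Note:} In \cite{Tur3,Tur4} the completion is formed as
$A\otimes^{\bf L}_\Lambda\widehat{\Lambda_\wp}$, after replacing $A$ by a
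$\Lambda$-algebra. A non-zero first $k$-invariant obstructs that replacement,
so we record that factorizations exist without it.

Lift generators of $\wp$ to elements $x_i\in A_0$. Let $A'$ be the homotopy
limit, over $e$, of the derived quotients of $A_\wp$ by the elements $x_i^e$.
By the Artin-Rees lemma,
$\pi_*A'=\pi_*A\otimes_\Lambda\widehat{\Lambda_\wp}$. Hence
$A'\otimes_A^{\bf L}\ell\simeq\ell$, which gives (b). A Cohen factorization
$R\to R'\to\widehat{\Lambda_\wp}$ gives (a), (c) and (d)
\cite[(1.1), (3.2)]{AFH}.

The obstructions to lifting $R'\to\pi_0A'$ up the Postnikov tower of $A'$ lie
in the cohomology groups $D^{s+1}(R'|R;\pi_sA')$, for $s\geq1$. By (a),
$D^{\geq2}(R'|R;-)$ vanishes on modules of finite length. For a finitely
generated $R'$-module $M$, the towers $D^s(R'|R;M/\fm_{R'}^eM)$ with $s\geq1$
therefore have surjective transition maps. Since $M$ is complete, the Milnor
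sequence gives $D^{\geq2}(R'|R;M)=0$. So the lift exists.

\end{document}
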